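\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Cluster Deletion on Interval Graphs from a Single Vertex Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\sc Cluster Deletion} problem asks for a smallest set of edges whose removal turns a given graph into a disjoint union of cliques.
Konstantinidis and Papadopoulos proved that it is polynomial-time solvable on interval graphs, by an $O(n^6)$-time dynamic program with four indices.
We give a one-page proof of their theorem, with two indices and running time $O(n^3)$.
It rests on moving a single vertex and on one property of the ordering by right endpoints.
The strategy of removing a largest cluster first comes from work of Gijswijt, Jost, and Queyranne on clique partitions with submodular costs.
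We carry it out directly on the vertex ordering, with no auxiliary cost function and no need to locate maximal cliques in the interval model.
\end{abstract}

\section{Introduction}
When the edges of a graph record which objects are similar, the strictest way to cluster the objects is to require every two members of a group to be adjacent.
One then wants as few edges as possible to run between different groups.
This is the {\sc Cluster Deletion} problem.

The problem is NP-hard in general \cite{SST04}, and it stays so on graphs of maximum degree four \cite{KU12}, on $P_5$-free chordal graphs \cite{BDV15}, and on permutation graphs \cite{GHPR}.
Polynomial-time algorithms exist for cographs \cite{GHN13} and for split graphs and proper interval graphs \cite{BDV15}.
The case of interval graphs, raised in these two papers, was answered by Konstantinidis and Papadopoulos \cite{KP21}.
Their algorithm guesses the cluster of the last vertex along a clique path.
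Other vertices may reach across that cluster, so the subproblems have to remember it.
This leads to a table indexed by two vertices and two maximal cliques, a series of structural lemmas, and a running time of $O(n^6)$.

The work closest to ours is older.
Gijswijt, Jost, and Queyranne \cite{GJQ07} find a minimum-cost partition of an interval graph into cliques in polynomial time, whenever the cost of a clique is given by a \emph{value-polymatroidal} function.
This is a nondecreasing set function $f$ with $f(\emptyset)=0$ such that $f(X)\geq f(Y)$ implies $f(X\cup\{v\})-f(X)\leq f(Y\cup\{v\})-f(Y)$ for all $v\notin X\cup Y$.
They show that some optimal partition contains a maximal clique, place this clique at a point of the line, and recurse on both sides of the point.
Although we have not seen it remarked, their result already implies the theorem of \cite{KP21}.
Indeed, on an $n$-vertex graph the function $f(X)=n|X|-\binom{|X|}{2}$ is value-polymatroidal, and a partition into cliques costs $n^2$ minus the number of edges it keeps.
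We therefore regard this as the simplest existing route to the theorem.

Here we shorten that route.
We number the vertices by right endpoint and guess \emph{the first vertex $t$ of a largest cluster}.
The cluster then consists of $t$ and its later neighbors, and what remains falls into two independent parts: the vertices before $t$, and the later non-neighbors of $t$.
Every subproblem is thus the set of non-neighbors of some vertex $i$ that lie between $i$ and some $j$.

Compared with \cite{KP21}, this removes the clique path, two of the four indices, and the whole analysis of crossing vertices.
Compared with the route through \cite{GJQ07}, it removes the change of objective and the value-polymatroidal framework, and it replaces the correspondence between maximal cliques and points by taking the first vertex of a cluster.
The second gain is the smaller one.
The exchange step and the two-sided recursion are ideas of \cite{GJQ07}, and we claim neither a new algorithmic principle nor a speed-up over that paper.
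Our proof uses no result of \cite{GJQ07} or \cite{KP21}.
The only fact it quotes is that an interval representation can be computed efficiently.

\section{Preliminaries}
Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges.
For $X\subseteq V$, the subgraph induced by $X$ is denoted by $G[X]$.
A \emph{clique} is a set of pairwise adjacent vertices.

A \emph{solution} for $G$ is a partition of $V$ into cliques, called \emph{clusters}.
Its \emph{value} is the number of edges inside clusters, that is, the sum of $\binom{|C|}{2}$ over all clusters $C$.
A solution is \emph{optimal} if its value is maximum.
All edges between different clusters are deleted, so solving {\sc Cluster Deletion} amounts to finding an optimal solution.

The following exchange argument, a form of the one in \cite{GJQ07}, is valid in every graph.

\begin{lemma}\label{lem:largest}
A largest cluster $C$ of an optimal solution is not properly contained in any clique.
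\end{lemma}
\begin{proof}
Suppose that $C\cup\{x\}$ is a clique for some $x\notin C$, and let $C'$ be the cluster of $x$.
Moving $x$ from $C'$ to $C$ gains $|C|$ edges and loses $|C'|-1<|C|$ edges, which contradicts optimality.
\end{proof}

\section{Polynomial-time algorithm on interval graphs}
Let $G$ be an \emph{interval graph}: each vertex $v$ has a closed real interval $[l_v,r_v]$, and two vertices are adjacent exactly when their intervals meet.
Such a representation can be computed from $G$ in $O(n+m)$ time \cite{BL76}.
Name the vertices $1,\ldots,n$ so that $r_1\leq\cdots\leq r_n$.
This ordering has a well-known property \cite{Olariu91,RR88}:
\begin{equation}\label{eq:order}
\text{if } u<v<w \text{ and } uw\in E, \text{ then } vw\in E. \tag{$*$}
\end{equation}
Indeed, $l_w\leq r_u\leq r_v\leq r_w$, so the interval of $w$ contains $r_v$.
The intervals play no further role.

For $0\leq i<j\leq n+1$, we define
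\[
V_{i,j}=\{v\in V : i<v<j \text{ and } iv\notin E\},
\]
where the index $0$ is adjacent to no vertex.
Let $A_{i,j}$ be the value of an optimal solution for $G[V_{i,j}]$, so that $A_{i,j}=0$ when $V_{i,j}$ is empty.
Since $V_{0,n+1}=V$, our goal is to compute $A_{0,n+1}$.

\subsection{Splitting into partial solutions}
Fix $i$ and $j$.
For $t\in V_{i,j}$, let $C_t$ consist of $t$ and the neighbors of $t$ in $V_{i,j}$ that come after $t$.

\begin{lemma}\label{lem:split}
For every $t\in V_{i,j}$, the set $C_t$ is a clique, $V_{i,j}$ is the disjoint union of $V_{i,t}$, $C_t$, and $V_{t,j}$, and no edge joins $V_{i,t}$ to $V_{t,j}$.
\end{lemma}
\begin{proof}
By \eqref{eq:order} with $u=t$, any two later neighbors of $t$ are adjacent, so $C_t$ is a clique.
By \eqref{eq:order} with $v=t$, a vertex of $V_{t,j}$ has no neighbor before $t$.
In particular it has no neighbor in $V_{i,t}$, and it is not adjacent to $i$, whence $V_{t,j}\subseteq V_{i,j}$.
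Finally, the vertices of $V_{i,j}$ before $t$ form $V_{i,t}$, and those after $t$ lie in $C_t$ or in $V_{t,j}$ according to whether or not they are adjacent to $t$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
If $V_{i,j}\neq\emptyset$, then
\[
A_{i,j}=\max_{t\in V_{i,j}}\left(A_{i,t}+\binom{|C_t|}{2}+A_{t,j}\right).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, the solutions for $G[V_{i,j}]$ that have $C_t$ as a cluster are exactly the unions of $\{C_t\}$, a solution for $G[V_{i,t}]$, and a solution for $G[V_{t,j}]$.
The term for $t$ is therefore the best value of such a solution, and it suffices to show that an optimal solution has some $C_t$ as a cluster.
Let $C$ be a largest cluster of an optimal solution for $G[V_{i,j}]$, and let $t$ be its first vertex.
Then $C$ is contained in the clique $C_t$, so $C=C_t$ by Lemma~\ref{lem:largest} applied to $G[V_{i,j}]$.
\end{proof}

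Evaluating this recurrence gives the theorem of Konstantinidis and Papadopoulos.

\begin{theorem}\label{theo:interval}
On interval graphs with $n$ vertices, {\sc Cluster Deletion} can be solved in $O(n^3)$ time.
\end{theorem}
\begin{proof}
Compute the ordering and the adjacency matrix in $O(n^2)$ time, and process the $O(n^2)$ pairs $(i,j)$ by increasing $j-i$.
For each pair, list $V_{i,j}$ in $O(n)$ time and store its size.
If it is empty, set $A_{i,j}=0$.
Otherwise apply Lemma~\ref{lem:recurrence} and store a maximizing vertex $t$.
Each of the at most $n$ terms takes constant time, because the pairs $(i,t)$ and $(t,j)$ have already been processed and $|C_t|=|V_{i,j}|-|V_{i,t}|-|V_{t,j}|$.
The table is thus filled in $O(n^3)$ time.

To obtain the clusters, start from the pair $(0,n+1)$.
At a pair $(i,j)$ with $V_{i,j}\neq\emptyset$, output $C_t$ for the stored $t$, and recurse on $(i,t)$ and $(t,j)$.
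This produces an optimal solution in $O(n)$ time per cluster.
The $m-A_{0,n+1}$ edges between its clusters form a minimum deletion set.
\end{proof}

\section{Concluding remarks}
The proof shows where interval graphs differ from chordal graphs, on which the problem is NP-hard \cite{BDV15}.
In a perfect elimination ordering of a chordal graph, the later neighbors of each vertex still form a clique.
Hence a largest cluster of an optimal solution is still determined by its first vertex $t$.
What is lost is that a later non-neighbor of $t$ has no neighbor before $t$.
This one fact both separates the two sides and keeps the number of subproblems quadratic.

We leave open whether {\sc Cluster Deletion} on interval graphs can be solved in $O(n^{3-\varepsilon})$ time for some $\varepsilon>0$.

\end{document}
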